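\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[margin = 3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{On the negativity of symplectic plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hirzebruch-type inequality for symplectic plane curves with arbitrary singularities, using an auxiliary pseudo-holomorphic curve to make a branched double cover spin. It follows that the Harbourne indices of symplectic conic-line arrangements are bounded. We also prove symplectic weak bounded negativity for curves of degree $d$ whose multiplicities are all at most $d/6$, or are all equal.
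\end{abstract}

\maketitle

Hirzebruch's inequality~\cite{Hirzebruch} implies that the singular points of a complex line arrangement, other than a pencil, have average multiplicity less than $4$. Its counterparts for other complex curves also come from the Bogomolov--Miyaoka--Yau inequality. For example, a smooth curve $S$ of genus $g$ in a blow-up of $\CP$ at $t$ points satisfies $-S\cdot S\le 4t+2g-2$ if a multiple of $K+S$ is effective~\cite{Miyaoka}. Hao proved that on any complex projective surface the curves of a given genus have self-intersection bounded below~\cite{Hao}. This property is called \emph{weak bounded negativity}, and it fails in positive characteristic~\cite{ChengDobben}.

The Bogomolov--Miyaoka--Yau inequality is not known for symplectic 4-manifolds. Golla and Pokora have asked which of the numerical restrictions on plane curves survive outside the algebraic category~\cite[Section~1.1]{GollaPokora}, and symplectic versions of bounded negativity are formulated in~\cite{Dorfmeister}. We show that an inequality of Hirzebruch's type holds for every symplectic plane curve.

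\begin{thm}\label{t:main}
Let $C\subset\CP$ be a symplectic curve of degree $d$, and let $g$ be the sum of the geometric genera of its components. Let $m_1,\dots,m_t$ be the multiplicities of its singular points, including the infinitely near ones. Then
\[
\sum_{i=1}^t (m_i-1000)\le 35d+16g.
\]
\end{thm}

A \emph{symplectic curve} is here a reduced, possibly reducible, $J$-holomorphic curve, where $J$ is compatible with the Fubini--Study form and is integrable near the singular points. See~\cite{GollaStarkston} for a discussion of this notion. If $C$ is singular, its \emph{Harbourne index} is $h(C)=(d^2-\sum m_i^2)/t$. For complex line arrangements $h(C)\ge-4$~\cite{BauerEtAl}.

\begin{cor}\label{c:harbourne}
If all components of a singular symplectic curve $C$ have degree at most $e$, then $h(C)\ge -1000-32e-7(e-1)(e-2)$. In particular, $h(C)\ge-1064$ for every symplectic conic-line arrangement.
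\end{cor}

Topological restrictions on line arrangements go back to Ruberman and Starkston~\cite{RubermanStarkston}. Golla~\cite{Golla} observed that, when all multiplicities are odd, the strict transform can be tubed into a characteristic sphere, to which the Kervaire--Milnor theorem applies. Aceto and Golla~\cite{AcetoGolla} then obtained Hirzebruch-type inequalities for line arrangements whose multiplicities are all odd, or all divisible by a prime power; see also~\cite{AcetoMcCoyPark}. Golla and Pokora~\cite{GollaPokora} extended these to conic-line arrangements, and also treated simple singularities, alone or together with ordinary ones. These results have far better constants than ours, and they hold for smooth or locally-flat realisations. To our knowledge, however, no bound on $h(C)$ was known in the symplectic category without an assumption on the singularities.

We deduce both statements from a bound for embedded surfaces. Let $X=\CP\# t\CPb$, with the standard basis $H,E_1,\dots,E_t$ of $H_2(X)$. We give $X$ any symplectic form whose canonical class is $K=-3H+\sum E_i$ and for which $H$ is represented by an embedded symplectic sphere. Iterated blow-ups of $\CP$ are of this kind.

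\begin{thm}\label{t:embedded}
Let $S\subset X$ be a connected, embedded symplectic surface of genus $g$ in the class $dH-\sum m_iE_i$, where $d>0$ and $0\le m_i\le\mu$ for each $i$. Then
\[
-S\cdot S\le 1000t+14g+16\mu.
\]
\end{thm}

The last term can often be removed, and then we obtain weak bounded negativity.

\begin{cor}\label{c:sixth}
If moreover $m_i\le d/6$ for each $i$, then $-S\cdot S\le 9000t+142g$.
\end{cor}

\begin{thm}\label{t:rays}
Fix $t$ and $g$. Let $S_1,S_2,\dots$ be surfaces of genus $g$ as in Theorem~\ref{t:embedded}, of degrees $d_1,d_2,\dots$, where the symplectic form may vary along the sequence. Suppose that $S_k\cdot S_k\to-\infty$ and that $[S_k]/d_k$ converges to $u\in H_2(X;\R)$. Then either $K\cdot u=0$, or $u$ is a positive multiple of a primitive integral class $v$ with $v\cdot v=0$ and $0<K\cdot v\le12$.
\end{thm}

\begin{cor}\label{c:homogeneous}
Among the surfaces of Theorem~\ref{t:embedded} with $m_1=\dots=m_t$, the self-intersection is bounded below by a constant depending only on $t$ and $g$.
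\end{cor}

We do not prove symplectic weak bounded negativity in full: the limits allowed by Theorem~\ref{t:rays} are not ruled out in general. A linear bound in the same spirit, for smooth spheres in manifolds with non-trivial Seiberg--Witten invariants, is proposed in~\cite{StipsiczSzabo}.

The starting point of the proofs is the idea of~\cite{Golla}: the residues of the multiplicities decide whether a class is characteristic, and if it is, the theory of spin 4-manifolds constrains the self-intersection. In general the residues are wrong. We correct all of them at once by subtracting a pseudo-holomorphic curve of small degree. If $S\cdot S=-n$, this curve can be chosen to meet $S$ about $n/2$ times, whereas the spin obstruction tolerates about $5n/6$ intersections. Adding an auxiliary divisor before taking a cover is a familiar device in algebraic geometry~\cite{EsnaultViehweg}. Pseudo-holomorphic curves in the presence of a fixed negative curve are studied in~\cite{McDuffOpshtein}.

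\subsection*{Notation and background}
We use the same letter for a surface and for its integral homology class. The \emph{degree} of a class $A\in H_2(X)$ is $A\cdot H$. Recall that $A$ is characteristic exactly when its coefficients in the standard basis are odd. Put
\[
\iota(A)=\tfrac12(A\cdot A-K\cdot A),\qquad\text{so that}\qquad \iota(A+B)=\iota(A)+\iota(B)+A\cdot B.
\]

Almost-complex structures on $X$ are assumed to be compatible with the symplectic form. A \emph{$J$-curve} is the image of a simple $J$-holomorphic map from a closed, connected surface, and its \emph{genus} is that of the domain. A \emph{$J$-cycle} is a finite sum of $J$-curves with positive integer coefficients. We use four standard facts. For the first three see~\cite{McDuffSalamon,Wendl}. The last one combines the wall-crossing formula~\cite{LiLiu} with Taubes's theorem~\cite{Taubes}; see also~\cite{McDuff}.

\begin{itemize}
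\item[(a)] Distinct $J$-curves meet in finitely many points, each of positive multiplicity. If the curves are embedded, a small smooth perturbation makes all intersections transverse and positive. A $J$-curve $C$ of genus $\gamma$ satisfies $2\gamma-2\le C\cdot C+K\cdot C$, with equality if and only if it is embedded.
\item[(b)] The class of an embedded symplectic sphere of square $-1$ is represented by a $J$-cycle for every $J$.
\item[(c)] Given a connected, embedded symplectic surface $S$, there is a $J$ for which $S$ is a $J$-curve and all other $J$-curves are regular. Those of genus $\gamma$ in a class $A$ then form a manifold of dimension $2(\gamma-1-K\cdot A)$, which is empty if this number is negative.
\item[(d)] Suppose that $A\ne0$, $A\cdot H\ge0$, and $\iota(A)\ge0$. For every $J$, and every set of at most $\iota(A)$ points, some $J$-cycle in the class $A$ passes through these points.
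\end{itemize}

\vskip 0.3cm

Our first lemma takes the place of the Kervaire--Milnor theorem. It is a known type of genus bound; compare~\cite{Bryan}.

\begin{lemma}\label{l:spin}
Let $B\subset X$ be a smoothly embedded, closed, connected, oriented surface of genus $\gamma$, whose class is twice a characteristic class. Then
\[
-5B\cdot B\le 36t+16\gamma-20.
\]
\end{lemma}

\begin{proof}
Write $B=2c$, and let $\pi\colon Y\to X$ be the double cover branched over $B$. If $\mathcal L$ is the line bundle with first Chern class dual to $c$, then $Y$ is the transverse zero set of a section of the pull-back of $\mathcal L^{2}$ to the total space of $\mathcal L$. Hence $TY\oplus\pi^*\mathcal L^2\cong\pi^*(TX\oplus\mathcal L)$. Since $c$ is characteristic, $Y$ is spin.

As $B$ is connected and $X$ is simply-connected, we have~\cite{HsiangSzczarba,Rokhlin}
\[
b_2(Y)=2(t+1)+2\gamma,\qquad \sigma(Y)=2(1-t)-\tfrac12B\cdot B.
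\]
The intersection form of $Y$ is even and non-zero, so it is indefinite by Donaldson's theorem~\cite{Donaldson}. Furuta's theorem~\cite{Furuta} now gives $b_2(Y)\ge\frac54|\sigma(Y)|+2\ge\frac54\sigma(Y)+2$, which is the required inequality.
\end{proof}

The next lemma produces the auxiliary curve. Its proof is a version of the usual dimension count for Gromov invariants~\cite{McDuff}.

\begin{lemma}\label{l:cycle}
Let $S$ be as in Theorem~\ref{t:embedded} and $J$ as in {\rm(c)}. Let $F$ be a class with $0<F\cdot H<d$ and $\iota(F)\ge0$. Then $F$ is represented by a $J$-cycle $\sum k_jC_j$ such that:
\begin{itemize}
\item the $C_j$ are embedded, pairwise disjoint, and different from $S$;
\item each $C_j$ has non-negative degree, and genus at most $C_j\cdot C_j+1$;
\item $k_j=1$ whenever $C_j\cdot C_j>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C\ne S$ be a $J$-curve of genus $\gamma$. By (c) and (a),
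\[
0\le\gamma-1-K\cdot C\le\iota(C),
\]
and the second inequality is strict unless $C$ is embedded. In particular $K\cdot C\le C\cdot C$, so (a) gives $\gamma\le C\cdot C+1$.

We claim that $C\cdot H\ge0$. If $C\cdot C\ge0$, this holds because $b_2^+(X)=1$, and both $C$ and $H$ have positive area and non-negative square. Otherwise $C\cdot C=-1$, and equality holds in (a), so $C$ is an embedded sphere. Choose $J'$ for which a sphere in the class $H$ is a $J'$-curve. This sphere meets every $J'$-curve non-negatively, and the claim follows from (b). Since $F\cdot H<d$, we deduce that no $J$-cycle in the class $F$ has $S$ as a component.

There are countably many moduli spaces in (c). Applying Sard's theorem to their evaluation maps, we find an infinite sequence of distinct \emph{marked points} in $X$ such that each $J$-curve $C\neq S$, of genus $\gamma$, contains at most $\gamma-1-K\cdot C$ of them. Thus $C$ contains at most $\iota(C)$ marked points, and fewer if it is not embedded.

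A class of degree $c$ has $\iota\le c(c+3)/2$. Therefore a $J$-cycle in the class $F$ contains at most $a(a+3)/2$ marked points, where $a=F\cdot H$. Such cycles exist by (d). Let $Z$ be one that contains as many marked points as possible.

Suppose that $Z=C+C'+Z_0$, where $C$ and $C'$ are $J$-curves, possibly equal, with $C\cdot C'>0$, and $Z_0$ is a $J$-cycle or zero. The number of marked points on $C\cup C'$ is at most $\iota(C)+\iota(C')<\iota(C+C')$. By (d), some $J$-cycle $Z'$ in the class $C+C'$ passes through all of them, and also through a marked point that is not on $Z$. Then $Z'+Z_0$ contradicts the choice of $Z$. Hence distinct components of $Z$ are disjoint, and those of positive square have coefficient $1$.

Finally, a component $C$ that is not embedded contains fewer than $\iota(C)$ marked points. Replacing one copy of it by a $J$-cycle in its class gives the same contradiction.
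\end{proof}

\begin{prop}\label{p:key}
Let $S$ be as in Theorem~\ref{t:embedded}, and suppose that $n:=-S\cdot S\ge0$. Let $F$ be a class with
\[
F\equiv S+2K\pmod 4,\qquad \iota(F)\ge0,\qquad 0<F\cdot H\le\eta d
\]
for some $\eta<1$. Then $N:=F\cdot S$ satisfies
\[
5n\le 36t+16g+(6+42\eta)N+21\eta^2n+28.
\]
\end{prop}

\begin{proof}
Take the cycle given by Lemma~\ref{l:cycle}, and view it as a list of curves with repetitions. Each curve has non-negative degree and meets $S$ non-negatively. Thus $N\ge0$, and removing curves from the list increases neither its degree nor its intersection with $S$.

The curves have square at least $-1$, and those of square $-1$ are spheres. Since $b_2^+(X)=1$, there is at most one curve of positive square, and if there is one then there is none of square $0$. For the same reason, the curves of square $0$ are all multiples of one primitive class. Among any four integers there is a non-empty subcollection whose sum is divisible by $4$. So, without changing the total class modulo $4$, we may shorten the list until it has at most three entries of square $0$, and at most three copies of each sphere of square $-1$.

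We now turn the list into an embedded surface $\Sigma$, possibly empty or disconnected. First perturb each curve so that it meets $S$ transversely and positively. Replace repeated curves of square $0$ by disjoint parallel copies. Replace $k$ copies of a sphere of square $-1$ by $k$ push-offs, any two of which meet once, and resolve their double points. This gives a surface of square $-k^2$, which has genus $0$ if $k\le2$ and genus $1$ if $k=3$. We have $\Sigma\equiv F\pmod4$, and $\Sigma$ meets $S$ transversely and positively in $N'\le N$ points.

Let $\gamma$ be the sum of the genera of the components of $\Sigma$. We claim that
\begin{equation}\label{e:cost}
16\gamma+5\Sigma\cdot\Sigma\le 21(2\eta N+\eta^2n)+48.
\end{equation}
The left-hand side is a sum over the components. Those of negative square contribute negatively. Those of square $0$ have genus at most $1$, so together they contribute at most $48$. If instead there is a component $P$ of positive square, it contributes at most $21P\cdot P+16$. Its degree $p$ lies between $0$ and $\eta d$. The class $dP-pS$ is orthogonal to $H$, so it has non-positive square, and therefore
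\[
P\cdot P\le 2\frac pd\,P\cdot S+\frac{p^2}{d^2}\,n\le2\eta N+\eta^2n.
\]
This proves~\eqref{e:cost}.

Reverse the orientation of $\Sigma$, resolve its $N'$ intersections with $S$, and tube the components of the result together. We obtain a connected, oriented surface $B$ in the class $S-\Sigma$, of genus at most $g+\gamma+N'$, with
\[
B\cdot B=-n-2N'+\Sigma\cdot\Sigma.
\]
Since $S-\Sigma\equiv 2K\pmod4$, the class of $B$ is twice a characteristic class. By Lemma~\ref{l:spin},
\[
5n+10N'-5\Sigma\cdot\Sigma\le36t+16(g+\gamma+N')-20.
\]
The statement follows from~\eqref{e:cost} and $N'\le N$.
\end{proof}

It remains to choose $F$. It is convenient to work with the class $A=F-\frac12K$, for which
\begin{equation}\label{e:shift}
2\iota(F)=A\cdot A+\frac{t-9}4,\qquad F\cdot S=\frac n2+g-1+A\cdot S.
\end{equation}
The second identity comes from the adjunction formula, $K\cdot S=n+2g-2$.

\begin{proof}[Proof of Theorem~\ref{t:embedded}]
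We may assume that $n=-S\cdot S$ is positive, so that $t\ge1$. Let $M=(\sum m_i^2)^{1/2}$, so $n=M^2-d^2$. By adjunction and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:adj}
n+2g-2=\sum m_i-3d\le\sqrt t\,M-3d.
\end{equation}
In particular $n\le\sqrt t\,M$. If $t\le9$, then~\eqref{e:adj} gives $n\le3(M-d)+2\le3\sqrt n+2$, and so $n\le12$.

We can therefore suppose that $t\ge10$ and $n>1000t$. Then $M>1000\sqrt t$ and $n<M^2/1000$, whence $d>0.999M$.

Call $y\in\R^t$ a \emph{rounding at scale $\lambda$} if
\[
y_i\in m_i+\tfrac52+4\Z\quad\text{and}\quad|y_i-\lambda m_i|\le2\qquad\text{for each }i.
\]
Choose a rounding $y^0$ at scale $1/100$. Its Euclidean norm satisfies $\frac32<\frac12\sqrt t\le\|y^0\|\le M/100+2\sqrt t$. Let $a$ be the least integer with $a\equiv d+2\pmod4$ and $a+\frac32\ge\|y^0\|$. Then
\[
0<a<\|y^0\|+\frac52\le\frac M{100}+3\sqrt t<0.013M<\frac d{75}.
\]

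Consider the vectors of norm at most $a+\frac32$ that are roundings at some scale $\lambda\ge1/100$. They form a finite set, which contains $y^0$. Let $y$ be one of them for which $\sum y_i$ is maximal, and let $\lambda$ be the largest scale at which $y$ is a rounding. Then $\lambda\ge1/100$, and $y_j+2=\lambda m_j$ for some $j$. Replacing $y_j$ with $y_j+4$ gives another rounding at scale $\lambda$, and increases the squared norm by $8y_j+16=8\lambda m_j$. By maximality, the new norm exceeds $a+\frac32$. Hence the class
\[
A=\left(a+\tfrac32\right)H-\sum y_iE_i
\]
satisfies $0\le A\cdot A<8\lambda\mu$.

Put $R=A-\lambda S$. Its coefficients along the $E_i$ are at most $2$ in absolute value, so $-R\cdot R\le4t$. Expanding $R\cdot R$, we find
\[
2\lambda\,A\cdot S=A\cdot A-R\cdot R-\lambda^2n<8\lambda\mu+4t,
\]
and therefore $A\cdot S<4\mu+200t$.

The class $F=A+\frac12K=aH-\sum(y_i-\frac12)E_i$ is integral and congruent to $S+2K$ modulo $4$. By~\eqref{e:shift}, we have $\iota(F)\ge0$ and
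\[
N=F\cdot S\le\frac n2+g+4\mu+200t.
\]
Proposition~\ref{p:key} with $\eta=1/75$ gives $5n\le36t+16g+6.56N+0.004n+28$. Substituting the bound on $N$, we obtain
\[
1.716\,n\le1348t+22.56g+26.24\mu+28.
\]
As $t\ge10$, this implies $n\le788t+14g+16\mu$.
\end{proof}

\begin{remark}
No such bound holds for locally-flat surfaces. For even $m$, the class $(9m+1)H-m(E_1+\dots+E_{100})$ is primitive and not characteristic, so it is represented by a locally-flat sphere~\cite{LeeWilczynski}. Its square is $-19m^2+18m+1$. We do not know whether Theorem~\ref{t:main} holds in the smooth category.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:sixth}]
Suppose that $n=-S\cdot S>0$, and let $\mu=\max m_i$. Then $\sum m_i\ge\sum m_i^2/\mu\ge d^2/\mu\ge6d$, so~\eqref{e:adj} gives $n+2g\ge3d\ge18\mu$. By Theorem~\ref{t:embedded},
\[
n\le1000t+14g+\tfrac89(n+2g),
\]
that is, $n\le9000t+142g$.
\end{proof}

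\begin{proof}[Proof of Theorem~\ref{t:rays}]
Write $n_k=-S_k\cdot S_k$ and $\Lambda=H_2(X)$. We saw above that $n_k\to\infty$ forces $t\ge10$, and that $n_k^2\le t(d_k^2+n_k)$ when $n_k>0$. Hence $d_k\to\infty$ and $n_k/d_k$ is bounded. It follows that $u\cdot u=0$. Moreover $u\cdot H=1$, and $n_k/d_k\to K\cdot u$ by adjunction, so $K\cdot u\ge0$.

After passing to a subsequence, the class of $S_k$ modulo $4$ is constant. Let $\Gamma$ be the coset $S_k+\frac32K+4\Lambda$. We claim that
\begin{equation}\label{e:ray}
K\cdot u\le3A\cdot u\qquad\text{for every }A\in\Gamma\text{ with }A\cdot u>0.
\end{equation}

Suppose first that $A\cdot A\ge0$ and $A\cdot H>\frac32$. By~\eqref{e:shift}, Proposition~\ref{p:key} applies to $S_k$ and to the fixed class $F=A+\frac12K$ for all large $k$, with $\eta=(F\cdot H)/d_k$. Dividing by $d_k$ and letting $k\to\infty$, we get
\[
5K\cdot u\le6\left(\tfrac12K\cdot u+A\cdot u\right),
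\]
which is~\eqref{e:ray}.

For a general $A$, Dirichlet's approximation theorem provides $w_j\in4\Lambda$ and $\lambda_j\to\infty$ with $w_j-\lambda_ju\to0$. Write $A+w_j=\lambda_ju+R_j$, so that $R_j\to A$. The square of $A+w_j$ is $2\lambda_jR_j\cdot u+R_j\cdot R_j$, which tends to $+\infty$, and so does its degree. Thus~\eqref{e:ray} holds for $A+w_j$ when $j$ is large. Since $(A+w_j)\cdot u\to A\cdot u$, the claim follows.

If $u$ is not a multiple of an integral class, then $\Lambda\cdot u$ is dense in $\R$. So is $\Gamma\cdot u$, and~\eqref{e:ray} gives $K\cdot u=0$. Otherwise $u$ is a positive multiple of a primitive class $v$, and $\Lambda\cdot v=\Z$. Then some $A\in\Gamma$ has $0<A\cdot v\le4$, and~\eqref{e:ray} gives $K\cdot v\le12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:homogeneous}]
Suppose that there is a sequence of such surfaces with $t$ and $g$ fixed and $S_k\cdot S_k\to-\infty$. As in the previous proof, $t\ge10$, $d_k\to\infty$, and $S_k\cdot S_k/d_k^2\to0$. Hence $[S_k]/d_k$ converges to $u=H-t^{-1/2}\sum E_i$, and $K\cdot u=\sqrt t-3>0$. By Theorem~\ref{t:rays}, $t=s^2$ is a square, and $v=sH-\sum E_i$ has $K\cdot v=s(s-3)\le12$. So $s$ is $4$ or $5$.

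For the class $dH-m\sum E_i$, the adjunction formula reads
\[
(2d-3)^2-s^2(2m-1)^2=8g+1-s^2.
\]
A non-zero integer is a difference of two squares in only finitely many ways. Therefore $2d-3=s(2m-1)$ for all large $k$, which means that $s=5$ and $d=5m-1$. Now $S_k\cdot v=-5$ and $K\cdot v=10$, so $\Gamma\cdot v=10+4\Z$. Choosing $A\in\Gamma$ with $A\cdot v=2$ in~\eqref{e:ray} gives $10\le6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:harbourne}]
The $J$-holomorphic lines in $\CP$ form a 4-dimensional family~\cite{Gromov}. A generic one, $L$, avoids the singular points of $C$ and is transverse to $C$. Blow up the $t$ singular points, including the infinitely near ones. We obtain a manifold $X$ as above, whose symplectic form tames the lift of $J$. The components of $C$ become disjoint, embedded symplectic surfaces $S_1,\dots,S_r$.

Let $T\subset\{1,\dots,r\}$ be non-empty, and let $S_T=\bigcup_{j\in T}S_j$. Write $d_T$ for its degree and $g_T$ for the sum of the genera of its components. Smoothing the $d_T$ intersections of $S_T$ with $L$ gives a connected, embedded symplectic surface. It has degree $d_T+1$, genus $g_T+d_T-|T|$, and square $S_T\cdot S_T+2d_T+1$. Its multiplicities $m_i'$ are non-negative, and adjunction gives $\sum m_i'(m_i'-1)\le d_T(d_T-1)$, so they are at most $d_T$. By Theorem~\ref{t:embedded},
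\begin{equation}\label{e:reducible}
\begin{split}
-S_T\cdot S_T&\le2d_T+1+1000t+14(g_T+d_T-1)+16d_T\\
&\le1000t+14g_T+32d_T.
\end{split}
\end{equation}

Take first $T=\{1,\dots,r\}$. By adjunction, $\sum m_i-3d=-S_T\cdot S_T+2g-2r$. Together with~\eqref{e:reducible}, this gives $\sum m_i\le1000t+35d+16g$, and proves the theorem.

For the corollary, note that $t\,h(C)=\sum_jS_j\cdot S_j$. Let $T$ consist of the indices with $S_j\cdot S_j<0$. If $T$ is empty, then $h(C)\ge0$. Otherwise, the classes $S_j$ with $j\in T$ are pairwise orthogonal and have negative square, so $|T|\le b_2^-(X)=t$. Hence $d_T\le et$ and $g_T\le\frac12(e-1)(e-2)t$, and~\eqref{e:reducible} yields
\[
-t\,h(C)\le-S_T\cdot S_T\le\bigl(1000+7(e-1)(e-2)+32e\bigr)t.\qedhere
\]
\end{proof}

\end{document}
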